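\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbbm}{bbold}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\prism}{{\mathbbm\Delta}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
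\newcommand{\CO}{\mathcal O}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Topological prismatic envelopes and $q$-Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsuji described prismatic crystals and their cohomology by $q$-Higgs modules, assuming that a bounded prismatic envelope exists. We remove this assumption. We construct an envelope which always exists and is a complete topological $\delta$-ring, and we extend both descriptions to every affine $p$-adic formal scheme over a $q$-prism. The topology is unavoidable: for a finite flat $\Z_p[\zeta_p]$-algebra of rank three with \'etale generic fiber, there is no bounded envelope, and Tsuji's statements fail for abstract modules over any ring.
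\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In crystalline theory every closed immersion into a smooth scheme has a divided power envelope. This is why crystals and their cohomology are described by connections and de Rham complexes regardless of singularities (\cite[\S6, \S7]{BO}). The prismatic site of B.~Bhatt and P.~Scholze \cite{BS} consists of \emph{bounded} prisms, and universal constructions need not preserve boundedness. An envelope among all prisms exists (\cite[Lecture V]{Bh}), but it is known to be bounded only in special situations, such as for suitable regular sequences (\cite[Proposition 3.13]{BS}).

T.~Tsuji \cite[Theorems 0.1 and 0.2]{Ts} proved the prismatic counterpart of the crystalline description over a \emph{$q$-prism}, i.e., a bounded prism over $(\Z_p[[q-1]],[p]_q)$. He assumes that the chosen embedding has a bounded prismatic envelope. Our aim is to give the description without any assumption on the formal scheme, and to determine whether its original form can be kept.

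On framed smooth liftings, crystals were described by A.~Chatzistamatiou \cite{Ch}, by M.~Morrow and Tsuji \cite{MT}, and in dimension one by M.~Gros, B.~Le~Stum, and A.~Quir\'os \cite{GLQ1}, \cite{GLQ2}. Hodge--Tate crystals were treated by Y.~Tian \cite{Ti} and by Bhatt and J.~Lurie \cite{BL}. Singular schemes appear in the work of A.~Ogus \cite{Og} and J.~Yu \cite{Yu} over a crystalline base, where boundedness is automatic. Over a $q$-prism, the closest result after \cite{Ts} is due to Z.~Liu \cite{Liu}, who classifies complexes of crystals on local complete intersections, again under a hypothesis on the envelope. We consider modules rather than complexes, and allow arbitrary singularities.

Let $(R,\xi R)$ be a bounded prism and put $I=pR+\xi R$. Our first result does not require $R$ to be a $q$-prism.

\begin{theorem}[Theorem \ref{thm:dense}, Corollary \ref{cor:D}]\label{thm:A}
For every $\delta$-pair $(B,\fa)$ over $(R,\xi R)$, there is a $\xi$-torsion free $\delta$-$B$-algebra $D$ with $\fa D=\xi D$, complete and separated for a decreasing sequence of ideals $K_n\supset I^nD$, with the following properties.\par
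(1) Every morphism from $(B,\fa)$ to a bounded prism over $R$ extends uniquely to a continuous $\delta$-homomorphism on $D$.\par
(2) The $\delta$-subring generated by $B$ and $\xi^{-1}\fa$ is dense in $D$.\par
(3) If $(B,\fa)$ has a bounded prismatic envelope, then $D$ is this envelope with the $I$-adic topology.
\end{theorem}

Suppose now that $R$ is a $q$-prism and $\xi=[p]_q$. Let $\fX=\Spf(A)$ be any affine $p$-adic formal scheme over $R/\xi R$. Write $A=B/\fa$, where $B$ is $I$-adically complete and $I$-adically \'etale over a polynomial algebra $R[t_i\,(i\in\Lambda)]$, and $\delta(t_i)=0$. The set $\Lambda$ may be infinite, so this is always possible. The ring $D$ then carries $q$-Higgs derivations $\theta_i$ $(i\in\Lambda)$. We call a topological $D$-module $M$ \emph{quasi-coherent} if it is complete and separated and the closures $\overline{K_nM}$ form a fundamental system of neighborhoods of $0$.

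\begin{theorem}[\S\ref{sec:higgs}]\label{thm:B}
The category of complete crystals on $(\fX/R)_\prism$ is canonically equivalent to that of quasi-coherent $D$-modules with quasi-nilpotent $q$-Higgs field. For an open ideal $J$ of $R$, the objects annihilated by $J$ correspond to each other. Finite locally free crystals correspond to finite projective $D$-modules with their natural topology.
\end{theorem}

\begin{theorem}[\S\ref{sec:coh}]\label{thm:C}
Let $\CF$ be a complete crystal, and let $M$ be the corresponding module. Let $M\hotimes\Omega^\bullet$ be its completed $q$-Higgs complex and $\CM\hotimes\Omega^\bullet$ the associated complex of sheaves on $\fX$. There are isomorphisms, functorial in $\CF$,
\[
R\Gamma((\fX/R)_\prism,\CF)\cong M\hotimes\Omega^\bullet,\qquad
Ru_{\fX/R*}\CF\cong\CM\hotimes\Omega^\bullet,
\]
where $u_{\fX/R}$ is the projection to the Zariski topos. In particular, if $\sharp\Lambda=d<\infty$, then $H^j((\fX/R)_\prism,\CF)$ and $R^ju_{\fX/R*}\CF$ vanish for $j>d$.
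\end{theorem}

If a bounded envelope exists, the modules annihilated by $J$ are discrete, and for finite $\Lambda$ we recover the two theorems of Tsuji. A global description for every quasi-compact separated $\fX$ follows (Corollary \ref{cor:global}).

One would prefer to have no topology at all. We show that the quotient $D/\overline{JD}$ is discrete exactly when $H^0$ commutes with direct sums of crystals annihilated by $J$ (Proposition \ref{prop:crit}). This already fails for a flat model of three points.

\begin{theorem}[\S\ref{sec:ex}]\label{thm:E}
Let $R\neq0$ be a $q$-prism such that $R/\xi R$ is $p$-torsion free, e.g.~$\Z_p[[q-1]]$ or $A_{\inf}$. Put $J=I^2$ and
\[
A=\{(a_1,a_2,a_3)\in(R/\xi R)^3\mid a_1\equiv a_2\equiv a_3\bmod p^2\}.
\]
(1) For no presentation $A=B/\fa$ as above does $(B,\fa)$ have a bounded prismatic envelope.\par
(2) The functor $H^0((\fX/R)_\prism,-)$ does not commute with direct sums of crystals annihilated by $J$.\par
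(3) The group $H^0((\fX/R)_\prism,\CO_{\fX/R}/J)$ is uncountable.
\end{theorem}

The $q$-Higgs complex of abstract modules commutes with direct sums, and so does an equivalence of categories. Hence (2) shows that no ring can take the place of the bounded envelope in \cite[Theorems 0.1 and 0.2]{Ts}. For $R=\Z_p[[q-1]]$, the usual unbounded envelope is countable modulo $J$, so by (3) it gives the wrong cohomology even for constant coefficients. We do not have a geometric characterization of those $\fX$ for which $D/\overline{JD}$ is discrete.

Let us explain the method. If one prescribes a bound $p^N$ for the $p$-power torsion modulo $\xi$, an envelope $D^{(N)}$ exists for formal reasons. These prisms together cover the final object of the topos, as infinitesimal neighborhoods do in Grothendieck's infinitesimal site \cite{Gr}. The transition maps need not be surjective, however, so passing to $D=\varprojlim D^{(N)}$ could lose information about modules and create $R^1\varprojlim$ terms in cohomology. The key point is a uniform Mittag-Leffler property: the image of $D^{(N')}$ in $D^{(N)}/I^n$ is constant for $N'\geq N+n+1$. We deduce it from the observation of Bhatt and Lurie that $\xi$ divides a power of $p$ in $W(R/I^n)$. For each $N$, we then compute with the twisted divided powers of \cite{GLQ1}.

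We construct $D$ in \S\ref{sec:env}. In \S\ref{sec:strat} we express crystals and their cohomology through the prisms $D^{(N)}$ and their self-products. Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:higgs} and \S\ref{sec:coh}. The criterion for discreteness is the subject of \S\ref{sec:crit}, and we apply it to Theorem \ref{thm:E} in \S\ref{sec:ex}.

\section{Topological prismatic envelopes}\label{sec:env}

Fix a bounded prism $(R,\xi R)$ and put $I=pR+\xi R$. Recall that $\delta(\xi)$ is a unit. Unless another topology is named, \emph{complete} means $I$-adically complete and separated, and $\widehat P$ denotes the $I$-adic completion of $P$. A homomorphism is \emph{adically flat} (resp.~faithfully flat, resp.~\'etale) if it is so modulo every $I^n$.

We use the adjunction of Joyal \cite{Jo}: a ring homomorphism $g\colon P\to S$ from a $\delta$-ring lifts uniquely to a $\delta$-homomorphism $P\to W(S)$. The lift has the form $x\mapsto(g(x),g(\delta x),\ldots)$, and its $k$th ghost component is $g\circ\varphi^k$.

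\begin{definition}
Let $N\geq1$. A $\delta$-$R$-algebra $P$ is \emph{$N$-bounded} if it is $\xi$-torsion free and $(P/\xi P)[p^\infty]$ is annihilated by $p^N$.
\end{definition}

The bounded prisms over $R$ are the complete $\delta$-$R$-algebras which are $N$-bounded for some $N$.

\begin{lemma}\label{lem:bdd}
Let $P$ be $N$-bounded.\par
(1) If $x\in P$ and $\xi x\in I^{N+2n}P$, then $x\in I^nP$.\par
(2) The completion $\widehat P$ is $N$-bounded.\par
(3) If $P$ is complete, every complete adically flat $\delta$-$P$-algebra is $N$-bounded.
\end{lemma}

\begin{proof}
(1) Write $\xi x=p^{N+n}a+\xi^{n+1}b$. The class of $a$ in $P/\xi P$ is $p$-power torsion, so $p^Na=\xi a'$ for some $a'\in P$. Then $x=p^na'+\xi^nb$.\par
(2) By (1), the sequence $0\to P\xrightarrow{\xi}P\to P/\xi P\to0$ remains exact after completion. The group $P/\xi P$ is an extension of a $p$-torsion free group by a group annihilated by $p^N$, and this property passes to its $p$-adic completion.\par
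(3) This is \cite[Proposition 4.4 (1), (3)]{Ts}.
\end{proof}

Let $(B,\fa)$ be a $\delta$-pair over $(R,\xi R)$, i.e., a $\delta$-$R$-algebra with an ideal containing $\xi$. Let $E$ be the $\delta$-$B$-algebra with generators $F_f$ $(f\in\fa)$ and relations $\xi F_f=f$. For a $\xi$-torsion free $\delta$-$R$-algebra $P$, a morphism $(B,\fa)\to(P,\xi P)$ is the same thing as a $\delta$-$R$-homomorphism $E\to P$. The next construction adapts the iteration in \cite[Lecture V]{Bh}.

\begin{proposition}
The category of complete $N$-bounded $\delta$-$E$-algebras has an initial object $D^{(N)}$.
\end{proposition}

\begin{proof}
Put $E_0=E$. To obtain $E_{k+1}$ from $E_k$, adjoin a free $\delta$-variable $z_x$ for each $x\in E_k$ which is $p$-power torsion modulo $\xi$, and divide by the $\delta$-ideal generated by $E_k[\xi]$ and the elements $\xi z_x-p^Nx$. A $\delta$-$R$-homomorphism from $E_k$ to an $N$-bounded algebra extends uniquely to $E_{k+1}$. The algebra $\varinjlim E_k$ is $N$-bounded by construction, and its completion is the initial object by Lemma \ref{lem:bdd} (2).
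\end{proof}

The universal property gives homomorphisms $D^{(N+1)}\to D^{(N)}$.

\begin{theorem}\label{thm:dense}
For $N,n\geq1$, the rings $D^{(N+n+1)}$ and $E$ have the same image in $D^{(N)}/I^n$.
\end{theorem}

\begin{lemma}[{cf.~\cite[Lemma 3.3]{BL}}]\label{lem:witt}
There is $\eta\in W(R/I^n)$ such that $\xi\eta=p^{n+1}$.
\end{lemma}

\begin{proof}
In $W(R/I)$ we have $\xi=V(u)$, and $u$ is a unit because its first component is $\delta(\xi)$. Thus $\xi V(u^{-1})=V(p)=p^2$. The ideal $I^n/I^{n+1}$ has square zero, so addition in $W(I^n/I^{n+1})$ is componentwise and this group is annihilated by $p$. If $\eta$ is a solution for $n$, then $p$ times a lifting of $\eta$ is therefore a solution for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Put $P=D^{(N)}$, let $S$ be the image of $E$ in $P/I^n$, and let $w\colon P\to W(P/I^n)$ be the $\delta$-homomorphism lifting the projection. Then
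\[
Q=w^{-1}(W(S))
\]
is a $\delta$-$E$-subalgebra of $P$, and its image in $P/I^n$ is $S$.

We claim that $Q$ is $(N+n+1)$-bounded. Let $x\in Q$ be $p$-power torsion modulo $\xi Q$. Then $p^Nx=\xi z$ for some $z\in P$, and
\[
w(p^{n+1}z)=\eta\,\xi\,w(z)=\eta\,p^Nw(x)\in W(S).
\]
Hence $p^{n+1}z\in Q$ and $p^{N+n+1}x\in\xi Q$, as claimed. By Lemma \ref{lem:bdd} (2) and the universal property, $D^{(N+n+1)}\to P$ factors through $\widehat Q$. The image of $\widehat Q$ in $P/I^n$ is again $S$.
\end{proof}

\begin{definition}
The \emph{topological prismatic envelope} of $(B,\fa)$ is the $\delta$-ring
\[
D=\varprojlim_ND^{(N)}=\varprojlim_nD^{(n)}/I^n
\]
with the topology defined by the kernels $K_n$ of $D\to D^{(n)}/I^n$. We write $D_n$ for the image of $E$ in $D^{(n)}/I^n$.
\end{definition}

By Theorem \ref{thm:dense}, the transition maps factor as
\begin{equation}\label{eq:inter}
D^{(2n+1)}/I^{2n+1}\twoheadrightarrow D_n\hookrightarrow D^{(n)}/I^n.
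\end{equation}
Thus $(D_n)$ and $(D^{(n)}/I^n)$ are isomorphic as pro-rings.

\begin{corollary}\label{cor:D}
(1) We have $D/K_n=D_n$, and Theorem \ref{thm:A} holds for $D$.\par
(2) For an open ideal $J$ of $R$, the topological ring $D_J:=D/\overline{JD}$ equals $\varprojlim D_n/J=\varprojlim D^{(N)}/J$.\par
(3) The kernel of $D_n\to D_1$ consists of nilpotent elements.
\end{corollary}

\begin{proof}
(1) By \eqref{eq:inter}, we have $D=\varprojlim D_n$. Hence $D/K_n=D_n$ and the image of $E$ is dense. A morphism from $(B,\fa)$ to a bounded prism factors through some $D^{(N)}$, and its continuous extension to $D$ is unique by density. If a bounded envelope exists, it is $D^{(N)}$ for all large $N$.\par
(2) Use \eqref{eq:inter} and the surjectivity of $JD_{n+1}\to JD_n$.\par
(3) Let $D_n\to k$ be a homomorphism to an algebraically closed field. It makes $W(k)$ a $\delta$-$E$-algebra in which $\xi$ is a unit multiple of $p$. So $W(k)$ is complete and $1$-bounded, and $E\to k$ factors through $D^{(1)}/I$, hence through $D_1$. The kernel in question is therefore contained in every prime ideal.
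\end{proof}

\section{Crystals, stratifications, and \v{C}ech-Alexander complexes}\label{sec:strat}

Let $\fX=\Spf(A)$ be an affine $p$-adic formal scheme over $R/\xi R$, and let $\CC=(\fX/R)_\prism$ be the site of \cite[Definition 11.1]{Ts}. An object is a bounded prism $P$ over $R$ with an $R$-homomorphism $A\to P/\xi P$. Coverings are finite adically flat families which are jointly surjective on formal spectra. We write arrows in the direction of ring homomorphisms. Let $\CC_N$ be the full subcategory of $N$-bounded objects.

A \emph{crystal annihilated by $I^n$} is a functorial assignment of $P/I^n$-modules $\CF(P)$ compatible with scalar extension. A \emph{complete crystal} $\CF$ is the inverse limit of such crystals $\CF_n$ with $\CF_{n+1}/I^n=\CF_n$; we then have $\CF_n=\CF/I^n$ (\cite[Remark 11.2]{Ts}). It is \emph{finite locally free} if each $\CF_n(P)$ is finite projective over $P/I^n$.

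\begin{definition}
A \emph{chart} of $\fX$ consists of a complete $\delta$-$R$-algebra $B$, an adically \'etale $R$-homomorphism $R[t_i\,(i\in\Lambda)]\to B$, and a surjective $R$-homomorphism $B\to A$. It is \emph{framed} if $\delta(t_i)=0$ for all $i$. For a chart which is not framed, we require $\Lambda$ to be finite.
\end{definition}

Fix a chart and apply \S\ref{sec:env} to $\fa=\operatorname{Ker}(B\to A)$. For $P\in\CC$, let $U(P)$ be the set of $\delta$-$R$-homomorphisms $B\to P$ lifting $B\to A\to P/\xi P$.

\begin{lemma}\label{lem:PB}
The restriction of $U$ to the bounded prisms over $P$ is represented by a bounded prism $P_B$, adically faithfully flat over $P$. The formation of $P_B/I^n$ commutes with scalar extension in $P$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is finite, and choose $a_i\in P$ lifting the image of $t_i$. By \cite[Corollary 4.14]{Ts}, the kernel of $P\hotimes_RB\to P/\xi P$ has a bounded envelope $P_B$. Moreover $P_B/I^n$ is free over $P/I^n$ on the monomials in the elements $\delta^k((t_i-a_i)/\xi)$ with all exponents less than $p$. This gives every claim.

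For a framed chart, an element of $U(P')$ amounts to liftings $t_i'\in P'$ of the images of the $t_i$ with $\delta(t_i')=0$. Indeed, these extend uniquely to $B$ by \'etaleness, and the extension is a $\delta$-homomorphism by \cite[Proposition 1.12]{Ts}. So we may take for $P_B$ the completed tensor product over $P$ of the algebras obtained as above from $R[t_i]^\wedge$ $(i\in\Lambda)$. It is free modulo $I^n$ on the same kind of monomials, and it is bounded by Lemma \ref{lem:bdd} (3).
\end{proof}

By Lemma \ref{lem:bdd} (3), $P\in\CC_N$ implies $P_B\in\CC_N$. The object $D^{(N)}$ represents $U$ on $\CC_N$. Put $D^{(N)}(0)=D^{(N)}$ and $D^{(N)}(r+1)=D^{(N)}(r)_B$. Then $D^{(N)}(r)$ represents $U^{r+1}$ on $\CC_N$. We obtain cosimplicial objects $D^{(N)}(\bullet)$ forming an inverse system in $N$. If $h_P$ denotes the presheaf represented by $P$, we have on the whole of $\CC$
\begin{equation}\label{eq:ind}
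U^{r+1}=\varinjlim_Nh_{D^{(N)}(r)}.
\end{equation}

Write $p_j$, $p_{jk}$, and $\Delta$ for the usual coprojections and the codiagonal. A \emph{stratification} on a $D^{(N)}/I^n$-module $M$ is a linear map $\varepsilon\colon p_1^*M\to p_0^*M$ with $\Delta^*\varepsilon=\mathrm{id}$ and $p_{01}^*\varepsilon\circ p_{12}^*\varepsilon=p_{02}^*\varepsilon$. It is automatically bijective, the inverse being obtained by exchanging the two factors.

\begin{proposition}\label{prop:strat}
Evaluation at $D^{(N)}$ is an equivalence from crystals on $\CC_N$ annihilated by $I^n$ to stratified $D^{(N)}/I^n$-modules. Complete crystals on $\CC$ are equivalent to systems of stratified $D^{(n)}/I^n$-modules $(n\geq1)$ compatible with scalar extension.
\end{proposition}

\begin{proof}
Let $M$ be stratified. For $P\in\CC_N$ and $u\in U(P)$, put $\CF(P)=u^*M$; the stratification identifies these modules for different $u$. For general $P\in\CC_N$, define $\CF(P)$ by faithfully flat descent along $P/I^n\to P_B/I^n$. This is a quasi-inverse of evaluation. The second claim follows because $\CC$ is the increasing union of the $\CC_N$ and the diagonal is cofinal among the pairs $(N,n)$.
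\end{proof}

For a complete crystal $\CF$, put
\begin{equation}\label{eq:Mn}
M_n=\CF(D^{(2n+1)})\otimes_{D^{(2n+1)}}D_n.
\end{equation}
Then $M_{n+1}\otimes_{D_{n+1}}D_n=M_n$. By \eqref{eq:inter}, the maps $M_n\to\CF_n(D^{(n)})$ form an isomorphism of pro-modules, so $\varprojlim M_n=\varprojlim\CF(D^{(N)})$.

For an inverse system of complexes, let $\holim$ denote the mapping fiber of $1-\text{(transition)}$ on the product. It represents $R\varprojlim$.

\begin{proposition}\label{prop:CA}
Let $\CF\to\CI^\bullet$ be an injective resolution of a complete crystal. Then the following maps are quasi-isomorphisms:
\begin{multline*}
\Gamma(\CC,\CI^\bullet)\longrightarrow\holim_N\Tot\CI^\bullet(D^{(N)}(\bullet))\\
\longleftarrow\holim_N\CF(D^{(N)}(\bullet))\longrightarrow\holim_n\CF_n(D^{(n)}(\bullet)).
\end{multline*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:PB}, $U$ covers the final object. Hence the complex of free abelian sheaves on $U^{\bullet+1}$ resolves $\Z$. By \eqref{eq:ind}, so does the mapping telescope of the complexes of free abelian sheaves on $h_{D^{(N)}(\bullet)}$. Applying $\operatorname{Hom}(-,\CI^\bullet)$ gives the claim for the first map.

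For any covering of an object $P$, the augmented \v{C}ech complex of $\CF_n$ is exact by flat descent. The transition maps in $n$ are surjective, so the same holds for $\CF$. By Cartan's criterion, $H^j(P,\CF)=0$ for $j>0$, which gives the claim for the second map. For the third, use $\CF(P)=R\varprojlim\CF_n(P)$ and the cofinality of the diagonal.
\end{proof}

\section{Taylor expansions and $q$-Higgs fields}\label{sec:higgs}

In this section and the next, $R$ is a $q$-prism, $\xi=[p]_q$, and the chart is framed. Put $R_0=\Z_p[[q-1]]$ and $\mu=q-1$.

Let $C=R_0[u]^\wedge$, and let $C(1)$ be the bounded envelope of the ideal $(\xi,v-u)$ of $R_0[u,v]^\wedge$, where $\delta(u)=\delta(v)=0$. Let $\Delta\colon C(1)\to C$ be given by $v\mapsto u$. We recall the following from \cite[Propositions 10.3 and 10.18]{Ts}. The module $C(1)/I^n$ is free over $C/I^n$. There is a $C$-linear endomorphism $\partial$ of $C(1)$ with $\partial(1)=0$, $\partial(v)=\xi$, and
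\begin{equation}\label{eq:leib}
\partial(ab)=\partial(a)b+a\partial(b)+\mu v\,\partial(a)\partial(b).
\end{equation}
Modulo $(p,\mu)$, the algebra $C(1)$ is a divided power polynomial algebra in one variable over $C/(p,\mu)$, and $\partial$ is its standard derivation.

The basis below is that of \cite[\S1, \S5]{GLQ1}. We derive it from the facts just recalled.

\begin{lemma}\label{lem:basis}
There are elements $e_m=e_m(v,u)\in C(1)$ $(m\in\N)$, forming a $C/I^n$-basis of $C(1)/I^n$ for every $n$, such that
\[
[p]_q[2p]_q\cdots[mp]_q\,e_m=(v-u)(v-q^pu)\cdots(v-q^{p(m-1)}u).
\]
We have $e_0=1$, and $\partial e_m=e_{m-1}$, $\Delta e_m=0$ for $m>0$. If $a,b,c$ are elements of a $q$-prism, annihilated by $\delta$ and congruent modulo $\xi$, then
\begin{equation}\label{eq:binom}
e_m(c,a)=\sum_{k+l=m}e_k(b,a)e_l(c,b).
\end{equation}
\end{lemma}

\begin{proof}
The ideal $(p,\mu)$ is nilpotent modulo $I^n$, so $\partial$ is locally nilpotent on $C(1)/I^n$. The map $x\mapsto(\Delta\partial^mx)_m$ from $C(1)/I^n$ to $\bigoplus_{\N}C/I^n$ is a map of free modules which is unitriangular modulo $(p,\mu)$. It is therefore bijective. We obtain a basis $(e_m)$ characterized by $\Delta\partial^ke_m=\delta_{km}$, and this implies $e_0=1$ and $\partial e_m=e_{m-1}$.

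On polynomials, $\partial f=(f(q^pv)-f(v))/(\mu v)$. The products $\Pi_m$ on the right-hand side of the asserted formula thus satisfy $\partial\Pi_m=[mp]_q\Pi_{m-1}$ and $\Delta\Pi_m=0$ for $m>0$. This proves the formula. It suffices to check \eqref{eq:binom} in the universal case $C(1)\hotimes_{v,C,u}C(1)$. This ring is a completed free $C$-module, hence $R_0$-torsion free. After clearing denominators, \eqref{eq:binom} is the expansion $f=\sum_l(\Delta\partial^lf)e_l$ of the polynomial $\Pi_m(c,a)$ in the variable $c$ at the point $b$.
\end{proof}

Let $\N^{(\Lambda)}$ be the set of finitely supported multi-indices, with standard generators $1_i$. Let $\Gamma$ be the free abelian group on symbols $e_m$ $(m\in\N^{(\Lambda)})$, with the comultiplication $e_m\mapsto\sum_{k+l=m}e_k\otimes e_l$.

Put $S(r)=D^{(N)}(r)/I^n$, $S=S(0)$, and $t_i^{(j)}=p_j(t_i)$. By the proof of Lemma \ref{lem:PB}, $S(r+1)$ is the tensor product over $S(r)$ of the scalar extensions of $C(1)$ under $u\mapsto t_i^{(r)}$ $(i\in\Lambda)$. Hence
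\begin{equation}\label{eq:Sr}
\begin{split}
S\otimes_\Z\Gamma^{\otimes r}&\xrightarrow{\ \cong\ }S(r),\\
a\otimes e_{m_1}\otimes\cdots\otimes e_{m_r}&\longmapsto p_0(a)\prod_{j,i}e_{m_{j,i}}(t_i^{(j)},t_i^{(j-1)}).
\end{split}
\end{equation}
The operator $\partial$ on the $i$th factor induces an $S$-linear operator $\partial_i\colon e_m\mapsto e_{m-1_i}$ on $S(1)$. It satisfies \eqref{eq:leib} with $v=t_i^{(1)}$. Define operators on $S$ by
\[
\theta_i=\Delta\circ\partial_i\circ p_1,\qquad\gamma_i=1+\mu t_i\theta_i.
\]
They are $R$-linear, and $\theta_i(ab)=\gamma_i(a)\theta_i(b)+\theta_i(a)b$, $\theta_i(t_j)=\delta_{ij}\xi$. They commute with the transition maps in $N$ and $n$. By \eqref{eq:inter}, they act on each $D_n$, and therefore continuously on $D$.

\begin{definition}
Let $S$ be $D^{(N)}/I^n$ or $D_n$. A \emph{$q$-Higgs field} on an $S$-module $M$ is a commuting family of additive endomorphisms $\theta_{M,i}$ $(i\in\Lambda)$ such that
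\begin{equation}\label{eq:higgs}
\theta_{M,i}(ax)=\gamma_i(a)\theta_{M,i}(x)+\theta_i(a)x\qquad(a\in S,\ x\in M).
\end{equation}
Put $\theta_M^m=\prod_i\theta_{M,i}^{m_i}$. The field is \emph{quasi-nilpotent} if, for each $x$, we have $\theta_M^m(x)=0$ for all but finitely many $m\in\N^{(\Lambda)}$. For a quasi-coherent $D$-module we make the same definitions, requiring that $\theta_{M,i}$ be continuous and that $\theta_M^m(x)$ tend to $0$.
\end{definition}

\begin{proposition}\label{prop:taylor}
Let $M$ be a module over $S=D^{(N)}/I^n$. The formula
\[
\varepsilon(1\otimes x)=\sum_m\theta_M^m(x)\otimes e_m
\]
gives a bijection between stratifications and quasi-nilpotent $q$-Higgs fields on $M$.
\end{proposition}

\begin{proof}
A linear map $\varepsilon$ amounts to an additive map $\rho\colon M\to p_0^*M=M\otimes\Gamma$ with $\rho(ax)=\rho(x)p_1(a)$. Write $\rho(x)=\sum\rho_m(x)\otimes e_m$. By \eqref{eq:binom} and \eqref{eq:Sr}, the two conditions on a stratification say that $\rho_0=\mathrm{id}$ and $\rho_k\rho_l=\rho_{k+l}$. Equivalently, the operators $\theta_{M,i}=\rho_{1_i}$ commute and $\rho_m=\theta_M^m$. Applying $\Delta\partial_i$ to $\rho(ax)=\rho(x)p_1(a)$ yields \eqref{eq:higgs}. In particular, the trivial stratification on $S$ shows that the $\theta_i$ form a quasi-nilpotent field and that $\partial_ip_1=p_1\theta_i$.

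Conversely, let $(\theta_{M,i})$ be a quasi-nilpotent field and define $\rho$ by the formula. It remains to show that $\beta(a,x)=\rho(ax)-\rho(x)p_1(a)$ vanishes. We have $\partial_i\rho=\rho\,\theta_{M,i}$. So \eqref{eq:leib} and \eqref{eq:higgs} give
\[
\partial_i\beta(a,x)=\beta(\gamma_i(a),\theta_{M,i}(x))+\beta(\theta_i(a),x).
\]
The subgroup of $M\otimes\Gamma$ generated by the $\beta(a,x)$ is thus stable under all $\partial_i$. The coefficient of $e_0$ vanishes on it, so every coefficient does.
\end{proof}

Let $S\to S'$ be a composite of transition maps and maps in \eqref{eq:inter}. The scalar extension of a field on $M$ is the field on $M\otimes_SS'$ given by
\[
x\otimes a\longmapsto\theta_{M,i}(x)\otimes\gamma_i(a)+x\otimes\theta_i(a).
\]
This operation is transitive, and by \eqref{eq:higgs} it corresponds to scalar extension of stratifications. It also preserves quasi-nilpotence. Indeed, $\theta_i\gamma_j=q^{p\delta_{ij}}\gamma_j\theta_i$, so $\theta^m(x\otimes a)$ is an $R$-linear combination of the elements $\theta_M^k(x)\otimes\gamma^k\theta^l(a)$ with $k+l=m$.

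\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:strat} and \ref{prop:taylor}, complete crystals are equivalent to systems of quasi-nilpotent $q$-Higgs modules over the rings $D^{(n)}/I^n$, compatible with scalar extension. By \eqref{eq:inter}, we may replace these rings by the $D_n$. The resulting system is $(M_n)$ of \eqref{eq:Mn}.

For any such system, $M=\varprojlim M_n$ surjects onto each $M_n$. For $n'\geq n$, the kernel of $M\to M_n$ and the submodule $K_nM$ both have image $K_nM_{n'}$ in $M_{n'}$. Hence this kernel is $\overline{K_nM}$, and $M$ is quasi-coherent. Conversely, a quasi-coherent $M$ gives the compatible system $M/\overline{K_nM}$, and a $q$-Higgs field preserves $\overline{K_nM}$ because $\theta_i(K_n)\subset K_n$. These constructions are mutually inverse.

Each step preserves annihilation by $J$. By flat descent, $\CF$ is finite locally free if and only if each $M_n$ is finite projective over $D_n$. In that case choose $D^r\to M$ inducing a surjection onto $M_1$. By Corollary \ref{cor:D} (3) and Nakayama's lemma, all the maps $D_n^r\to M_n$ are surjective. Projectivity lets us choose compatible splittings inductively, so $M$ is a topological direct summand of $D^r$. The converse is clear.
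\end{proof}

\begin{remark}
Suppose that $\Lambda$ is finite and a bounded envelope exists. By the functoriality \cite[Proposition 10.9]{Ts}, $\partial_i$ is the operator $\theta_{D(1),1;i}$ of \cite[\S11]{Ts}. Tsuji's field is characterized by $\partial_i\rho=\rho\,\theta_{M,i}$, so our equivalence coincides with his.
\end{remark}

\section{Prismatic cohomology and $q$-Higgs complex}\label{sec:coh}

Let $\Omega^r$ be the $r$th exterior power of the free abelian group on symbols $\omega_i$ $(i\in\Lambda)$. For an abelian group $M$ with commuting quasi-nilpotent operators $\theta_{M,i}$, we form the complex $M\otimes\Omega^\bullet$ with the differential
\[
x\otimes\omega\longmapsto\sum_i\theta_{M,i}(x)\otimes\omega_i\wedge\omega.
\]
For a quasi-coherent $D$-module $M=\varprojlim M_n$ with quasi-nilpotent field, the \emph{completed $q$-Higgs complex} is $M\hotimes\Omega^\bullet=\varprojlim(M_n\otimes\Omega^\bullet)$. If $\Lambda$ is finite, its terms are simply $M\otimes\Omega^r$.

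For an abelian group $M$ as above, define $\rho\colon M\to M\otimes\Gamma$ as in Proposition \ref{prop:taylor}. Let $K(M)$ be the cobar complex, with $K^r(M)=M\otimes\Gamma^{\otimes r}$ and differential $\sum_{j=0}^{r+1}(-1)^jd^j$. Here $d^0$ applies $\rho$ to $M$, the map $d^j$ $(1\leq j\leq r)$ comultiplies the $j$th factor $\Gamma$, and $d^{r+1}$ appends $e_0$. Define $\alpha\colon\Gamma\to\Omega^1$ by $\alpha(e_{1_i})=\omega_i$ and $\alpha(e_m)=0$ for all other $m$. Exterior multiplication extends it to $\alpha\colon K^r(M)\to M\otimes\Omega^r$. We need the classical comparison of the cobar and Koszul complexes.

\begin{lemma}\label{lem:koszul}
The map $\alpha\colon K(M)\to M\otimes\Omega^\bullet$ is a quasi-isomorphism of complexes.
\end{lemma}

\begin{proof}
We have $\alpha(e_0)=0$ and $\sum_{k+l=m}\alpha(e_k)\wedge\alpha(e_l)=0$. So $\alpha d^j=0$ for $j>0$, whereas $\alpha d^0$ is $\alpha$ followed by the differential. Thus $\alpha$ is a map of complexes.

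Suppose that $M=L\otimes\Gamma$ with the operators $1\otimes\partial_i$. Then $K(M)$ resolves $L$: a contracting homotopy is given by the counit on the first factor $\Gamma$. The complex $M\otimes\Omega^\bullet$ also resolves $L$. Indeed, it is the filtered union, over finite subsets of $\Lambda$, of tensor products of $L$ with copies of $\partial\colon\bigoplus_\N\Z e_m\to\bigoplus_\N\Z e_m$, and this complex is homotopy equivalent to $\Z$. So the lemma holds for $L\otimes\Gamma$.

In general, $\rho$ embeds $M$ equivariantly into $M\otimes\Gamma$. Let $M'$ be the cokernel. Both complexes are exact functors of $M$, so $H^j(\operatorname{Cone}\alpha_M)\cong H^{j-1}(\operatorname{Cone}\alpha_{M'})$. These groups vanish by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:Sr}, \eqref{eq:binom}, and Proposition \ref{prop:taylor}, the complex $\CF_n(D^{(n)}(\bullet))$ is $K(\CF_n(D^{(n)}))$. Consider the maps
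\begin{multline}\label{eq:zigzag}
\holim_n\CF_n(D^{(n)}(\bullet))\xrightarrow{\ \alpha\ }\holim_n\bigl(\CF_n(D^{(n)})\otimes\Omega^\bullet\bigr)\\
\longleftarrow\holim_n(M_n\otimes\Omega^\bullet)\longleftarrow M\hotimes\Omega^\bullet.
\end{multline}
The first is a quasi-isomorphism by Lemma \ref{lem:koszul}. The second is one because it is induced by an isomorphism of pro-complexes, and the third because the maps $M_{n+1}\to M_n$ are surjective. Together with Proposition \ref{prop:CA}, this proves the first assertion.

Let $\CM_n$ be the quasi-coherent sheaf on $\Spec(B/I^n)$ defined by $M_n$. It is supported on $\fX$, since $\fa^nM_n=0$. For $b\in B$, let $\fX'\subset\fX$ be the open locus where $b$ is invertible. It has the framed chart $B[1/b]^\wedge$. By the universal property and Lemma \ref{lem:bdd} (3), the prisms $D^{(N)}(r)$ for this chart are the open parts over $\fX'$ of the original ones. In particular they depend only on $\fX'$. Images commute with localization, so \eqref{eq:inter} and \eqref{eq:Mn} show that $D_n$ and $M_n$ are replaced by $D_n[1/b]$ and $\CM_n(\fX')$.

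We thus obtain a complex of sheaves $\CM\hotimes\Omega^\bullet=\varprojlim(\CM_n\otimes\Omega^\bullet)$, whose sections on $\fX'$ form the completed $q$-Higgs complex for $\fX'$. The restriction of $\CI^\bullet$ to $(\fX'/R)_\prism$ is again an injective resolution, and all the maps in Proposition \ref{prop:CA} and \eqref{eq:zigzag} commute with restriction. They connect $u_{\fX/R*}\CI^\bullet$ with $\CM\hotimes\Omega^\bullet$ by quasi-isomorphisms of complexes of presheaves on a basis of $\fX$. Sheafification gives the second assertion.
\end{proof}

\begin{corollary}\label{cor:global}
Let $\fX$ be a quasi-compact separated $p$-adic formal scheme over $R/\xi R$. Choose an affine open covering $\fX_1,\ldots,\fX_k$ with framed charts $B_1,\ldots,B_k$. For $\emptyset\neq\Sigma\subset\{1,\ldots,k\}$, give $\bigcap_{j\in\Sigma}\fX_j$ the framed chart $\widehat\bigotimes_{j\in\Sigma}B_j$. Let $\CF$ be a complete crystal on $(\fX/R)_\prism$, and let $M_\Sigma\hotimes\Omega_\Sigma^\bullet$ be its completed $q$-Higgs complex for this chart. Then
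\[
R\Gamma((\fX/R)_\prism,\CF)\cong\Tot\Bigl(\bigoplus_{\sharp\Sigma=1}M_\Sigma\hotimes\Omega^\bullet_\Sigma\to\bigoplus_{\sharp\Sigma=2}M_\Sigma\hotimes\Omega^\bullet_\Sigma\to\cdots\Bigr).
\]
\end{corollary}

\begin{proof}
For $\Sigma\subset\Sigma'$, the map of charts sends coordinates injectively to coordinates. It therefore respects the bases \eqref{eq:Sr} and the maps $\alpha$. So the maps in Proposition \ref{prop:CA} and \eqref{eq:zigzag}, formed with one injective resolution $\CI^\bullet$ on $(\fX/R)_\prism$, are compatible with inclusions of the sets $\Sigma$. It remains to take the alternating \v{C}ech complex of the flasque sheaves $u_{\fX/R*}\CI^\bullet$.
\end{proof}

\section{A criterion for discreteness}\label{sec:crit}

We return to the setting of \S\ref{sec:strat}. Let $J$ be an open ideal of $R$. Direct sums of crystals annihilated by $J$ are formed object by object.

\begin{proposition}\label{prop:crit}
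The following are equivalent.\par
(i) The ring $D_J$ is discrete.\par
(ii) The functor $H^0(\CC,-)$ commutes with direct sums of crystals annihilated by $J$.\par
\noindent In particular, (i) does not depend on the chart.
\end{proposition}

\begin{proof}
Assume (i). Then $D_n/J$ is constant for $n\geq n_0$, say, and so is the module $M_n$ of \eqref{eq:Mn} for every crystal $\CF$ annihilated by $J$. Since $\CF(P)\to\CF(P_B)$ is injective, $H^0(\CC,\CF)$ injects into $\varprojlim\CF(D^{(N)})=M_{n_0}$. It therefore injects into $\CF(D^{(2n_0+1)})$. A section of a direct sum has only finitely many nonzero components on this one object, and (ii) follows.

Assume that (i) fails, and choose nonzero elements $w_s\in D_J$ $(s\in\N)$ tending to $0$. By Lemma \ref{lem:PB}, $\CL(P)=P_B/J$ defines a crystal. For $P\in\CC_N$, the universal element of $U(P_B)$ gives $D^{(N)}\to P_B$. These maps define $D_J\to H^0(\CC,\CL)$. This map is injective, because for $P=D^{(N)}$ the map $D^{(N)}\to P_B$ has the retraction $\Delta$. On each object of $\CC$, all but finitely many $w_s$ vanish. So $(w_s)_s$ is a section of $\bigoplus_\N\CL$ with infinitely many nonzero components.
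\end{proof}

\begin{proposition}\label{prop:uncount}
If $R$ is a $q$-prism and $D_J$ is not discrete, then $H^0(\CC,\CO_{\fX/R}/J)$ is uncountable.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:crit}, we may take the chart to be framed. By Theorem \ref{thm:C}, the group in question is the closed subgroup $H\subset D_J$ annihilated by all $\theta_i$.

We first show that, for $x\in E$, only finitely many $\theta^m(x)$ are nonzero in $D_J$. Let $B(1)$ be the prism $B_B$ of Lemma \ref{lem:PB} for the chart $B$ of $\Spf(B/\xi B)$. For $f\in\fa$, write $p_1(f)=p_0(f)+\xi h_f$ in $B(1)$. The assignment $F_f\mapsto F_f\otimes1+1\otimes h_f$ extends $p_1$ to a $\delta$-homomorphism $E\to E\otimes_{B,p_0}B(1)$. For every $N$, the map $p_1\colon E\to D^{(N)}(1)$ factors through it. Modulo $J$, its target is $\bigoplus_m(E/J)e_m$. So the expansion $p_1(x)=\sum\theta^m(x)e_m$ involves a finite set of indices independent of $N$.

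The kernel of $D_J\to D_n/J$ is open, nonzero, and stable under the $\theta_i$. By density it contains a nonzero element $x$ coming from $E$. If $m$ is maximal with $\theta^m(x)\neq0$, then $\theta^m(x)$ is a nonzero element of $H$ in this kernel. Thus $H$ is a complete metrizable group which is not discrete. It is uncountable by Baire's theorem.
\end{proof}

\section{A formal scheme without bounded prismatic envelopes}\label{sec:ex}

Until the proof of Theorem \ref{thm:E}, let $R=\Z_p[[q-1]]$ and $\CO=R/\xi R=\Z_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. Put $a=\mu^{2(p-1)}$, so that $a\CO=p^2\CO$. As $\mu R$ is a $\delta$-ideal, $\delta(a)=\beta a$ for some $\beta\in R$. Let $B=R[x,y]^\wedge$ with $\delta(x)=\beta x$ and $\delta(y)=\beta y$, and put
\[
z=a-x-y,\qquad f_1=xy,\quad f_2=yz,\quad f_3=zx,\qquad\fb=(f_1,f_2,f_3).
\]
The $R$-module $B/\fb$ is generated by $1,x,y$. Hence $\fb$ is the kernel of the evaluation $B\to R^3$ at $(0,0)$, $(a,0)$, $(0,a)$. This is a $\delta$-homomorphism, so $\fb$ is a $\delta$-ideal. The ideal $f_1B$ is one as well. For $\fa=\xi B+\fb$, the quotient $B/\fa$ is the algebra $A$ of Theorem \ref{thm:E}, and $B$ is a chart, which is not framed.

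\begin{proposition}\label{prop:ex}
For this chart, $D_{I^2}$ is not discrete.
\end{proposition}

The relation $z^2f_1=f_2f_3$ will produce a sequence tending to $0$ in $D$. We detect its terms in the $p$-adic completion $H$ of $\CO[X,Y,T^{\pm1}]$. Put $Z=1-X-Y$ and
\[
G_1=pXY/T,\qquad G_2=pYZ/T,\qquad G_3=pZX/T.
\]
Write $G^{[i]}=G^i/i!$. Let $S$ be the closure in $H$ of the $\CO$-span of the elements
\begin{equation}\label{eq:span}
(pT)^l(pX)^{k_1}(pY)^{k_2}G_1^{[i_1]}G_2^{[i_2]}G_3^{[i_3]}\qquad(l,k_1,k_2,i_1,i_2,i_3\in\N).
\end{equation}
It is a subring of $H$.

\begin{lemma}\label{lem:funct}
For every $n\geq1$, we have $G_1^{[n-1]}G_2G_3\notin p^2S$.
\end{lemma}

\begin{proof}
Put $\sigma=1+u+v\in\CO[[u,v]]^\times$. Define a continuous $\CO$-linear map $\lambda\colon H\to\CO$ as follows. For $h\in\CO[X,Y]$, put $\lambda(hT^j)=0$ if $j\neq-n-1$, and let $\lambda(hT^{-n-1})$ be the coefficient of $u^nv^n$ in $\sigma^{2n-1}h(u/\sigma,v/\sigma)$. Note that this substitution sends $Z$ to $1/\sigma$.

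We evaluate $\lambda$ on \eqref{eq:span}. Put
\[
m=2l+k_1+k_2,\qquad j_1=n-k_1-i_1-i_3,\qquad j_2=n-k_2-i_1-i_2.
\]
The value is zero unless $i_1+i_2+i_3=n+1+l$ and $j_1,j_2\geq0$. In that case it is $p^{n+1+m}/(i_1!\,i_2!\,i_3!)$ times the coefficient of $u^{j_1}v^{j_2}$ in $\sigma^{-m-3}$. Since $j_1+j_2+m+2=i_2+i_3$, the value equals
\[
\pm\frac{p^{n+1}}{(n-1)!}\cdot\frac{(n-1)!}{i_1!\,j_1!\,j_2!}\cdot\binom{i_2+i_3}{i_2}\cdot\frac{p^m}{(m+2)!}.
\]
The second factor is an integer, because $i_1+j_1+j_2=n-1-l-k_1-k_2\leq n-1$. The last factor has $p$-adic valuation at least $-1$. Therefore $\lambda(p^2S)\subset\frac{p^{n+2}}{(n-1)!}\CO$. On the other hand, $\lambda(G_1^{[n-1]}G_2G_3)=\frac{p^{n+1}}{(n-1)!}$.
\end{proof}

Define a continuous homomorphism $\psi\colon B\to S$ by
\[
q\mapsto\zeta(1+\epsilon),\quad\epsilon=(\zeta-1)p^2T,\qquad x\mapsto\psi(a)X,\quad y\mapsto\psi(a)Y.
\]
We regard $S$ as a $B$-algebra through $\psi$, and write $\sim$ for equality up to a unit of $S$. We have $\mu\sim\zeta-1$. Since $\epsilon\in(\zeta-1)pS$, the binomial formula gives $q^{p^k}-1\sim p^k\epsilon$ for $k\geq1$. Hence
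\begin{equation}\label{eq:sizes}
\xi\sim p^3T,\qquad\varphi^k(\xi)\sim p\quad(k\geq1),\qquad a\sim p^2,\qquad f_j/\xi\sim G_j.
\end{equation}
Put $\fc=(\xi/p)S$, an ideal of $S$ contained in $pS$. Write $F_j=F_{f_j}\in E$, and let $(\tau_0,\tau_1,\ldots)$ be the image of $F_1$ under $E\to W(E)$.

\begin{lemma}\label{lem:psi}
The map $\psi$ extends to a continuous homomorphism $\psi\colon D\to H$ with image in $S$. For every $s\in\N$, there is $\kappa_s\in\Z_{(p)}^\times$ such that
\[
\psi(\tau_s)\equiv\kappa_s(f_1/\xi)^{[p^s]}\mod\fc.
\]
\end{lemma}

\begin{proof}
We use two standard facts on Witt vectors over a $p$-torsion free $\Z_{(p)}$-algebra $S'$.

(a) For an ideal $\mathfrak d\subset pS'$, the ghost map is a bijection $W(\mathfrak d)\to\prod_kp^k\mathfrak d$. This follows by solving the ghost equations successively, using $\mathfrak d^{p^j}\subset p^j\mathfrak d$.

(b) The Witt vector over $S'[1/p]$ with ghost components $(g,0,0,\ldots)$ has $s$th component $\kappa_sg^{[p^s]}$ with $\kappa_s\in\Z_{(p)}^\times$. Indeed, its components are $c_sg^{p^s}$, where $c_0=1$ and $c_s=-\sum_{i<s}p^{i-s}c_i^{p^{s-i}}$. By induction, the term $i=s-1$ has strictly smallest valuation, namely $-(p^s-1)/(p-1)$.

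Lift $\psi$ to a $\delta$-homomorphism $B\to W(S)\subset W(H)$. By \eqref{eq:sizes}, every ghost component of $\xi$ divides $p^3$ in $H$. Hence $W(H)$ is $\xi$-torsion free, and $p^3W(pH)\subset\xi W(H)$ by (a). Lemma \ref{lem:witt} gives $p^2\in\xi W(H)+W(pH)$. So $p^5\in\xi W(H)$, and $W(H)$ is $5$-bounded.

Since $\fb$ is a $\delta$-ideal and $\psi(\fb)\subset\xi S$, the image of $f_j$ lies in $W(\xi S)$. By (a) and \eqref{eq:sizes}, we get $\varphi^k(f_j)/\varphi^k(\xi)\in p^k\fc$ for $k\geq1$. The Witt vector with ghost components $(\varphi^k(f_j)/\varphi^k(\xi))_{k\geq0}$ is therefore the sum of the vector in (b) for $g=f_j/\xi$ and an element of $W(\fc)$. It belongs to $W(S)$, because $S$ contains the divided powers of $G_j$. Thus $\fa W(S)\subset\xi W(S)$, and we obtain a $\delta$-homomorphism $E\to W(S)$. The composite $E\to W(S)\to S$ sends $\tau_s$ to the $s$th component of the image of $F_1$, which satisfies the stated congruence.

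By Lemma \ref{lem:bdd} (2), this composite extends to a continuous homomorphism
\[
D\longrightarrow D^{(5)}\longrightarrow\widehat{W(H)}\longrightarrow H.
\]
The image of $E$ is dense in $D$ and $S$ is closed, so $\psi(D)\subset S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $k\geq1$ and $\overline E=E/(\tau_0,\ldots,\tau_{k-1})$. The $\delta$-ideal $f_1B$ maps to zero in $\overline E$, hence also in $W(\overline E)$. In the latter ring we have
\[
0=\xi F_1=\xi\cdot V^k(\tau_k,\ldots)=V^k(\varphi^k(\xi)\tau_k,\ldots).
\]
So $\varphi^k(\xi)\tau_k\in(\tau_0,\ldots,\tau_{k-1})$. For $\nu_s=\varphi(\xi)\cdots\varphi^s(\xi)\in I^s$, it follows that $\nu_s\tau_s\in\tau_0E=F_1E$. In $D$ we have $z^2F_1=\xi F_2F_3$. Hence there is $w_s\in D$ with
\[
\xi w_s=\nu_sz^2\tau_s.
\]
By Lemma \ref{lem:bdd} (1), applied to each $D^{(N)}$, the sequence $(w_s)$ tends to $0$ in $D$.

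Put $n=p^s$. We have $\nu_s\sim n$, and
\[
nz^2(f_1/\xi)^{[n]}/\xi=(f_1/\xi)^{[n-1]}(f_2/\xi)(f_3/\xi).
\]
By Lemma \ref{lem:psi} and \eqref{eq:sizes}, $\psi(w_s)$ is thus congruent modulo $p^{s-1}S$ to a unit of $S$ times $G_1^{[n-1]}G_2G_3$. For $s\geq3$, Lemma \ref{lem:funct} shows that $\psi(w_s)\notin p^2S$. On the other hand, $IS=pS$ and $p^2S$ is closed in $H$, so $\psi(\overline{I^2D})\subset p^2S$. The $w_s$ $(s\geq3)$ are therefore nonzero in $D_{I^2}$ and tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $R'$ be a $q$-prism as in the theorem. The sequence $\xi,p$ is regular on $R'$, and $R'/\xi R'$ is a nonzero flat $\CO$-module. By the local criterion of flatness, $R'$ is adically faithfully flat over $R=\Z_p[[q-1]]$. Consider the chart $B\hotimes_RR'$. By Lemma \ref{lem:bdd} (3) and the universal property, its $N$-bounded envelopes are the prisms $D^{(N)}\hotimes_RR'$. Hence $D_{I^2}$ injects continuously into the corresponding ring for this chart, which is therefore not discrete.

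Proposition \ref{prop:crit} now gives (2), and Proposition \ref{prop:uncount} gives (3). If some chart had a bounded prismatic envelope, its ring $D_{I^2}$ would be discrete by Theorem \ref{thm:A} (3). This contradicts Proposition \ref{prop:crit}, and (1) follows.
\end{proof}

\end{document}
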